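\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{coproduct}[theorem]{The coproduct theorem}
\newtheorem{descent}[theorem]{The descent lemma}
\newtheorem{support}[theorem]{The support lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathrm{U}_1}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

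\title{The Zassenhaus conjecture and the isomorphism problem\\ for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the free product of a family of groups $G_i$. We show that every finite group of units of $\Z G$ is conjugate in $\Q G$ to a group of units of some $\Z G_i$. In particular, the Zassenhaus conjecture holds for free products of finite cyclic groups, which answers a question in Sehgal's 1993 problem list. We also prove the conjecture for finite trees of finite abelian groups.

We then consider a finitely generated free product of a free group and groups with at most one end. We show that its integral group ring determines the free rank and the integral group rings of the other factors.
\end{abstract}

\section{Outline}

In all that follows, $G$ is a group and $k$ is a field of characteristic zero. Trees are oriented, and groups act on them on the left, preserving the orientation.

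\begin{definitions}
We write $\U(\Z G)$ for the group of units of $\Z G$ of augmentation~$1$. The first and third \emph{Zassenhaus conjectures} for $G$ are the following statements.
\begin{enumerate}
\item[(ZC1)] Each element of finite order in $\U(\Z G)$ is conjugate, by a unit of $\Q G$, to an element of $G$.
\item[(ZC3)] Each finite subgroup of $\U(\Z G)$ is conjugate, by a unit of $\Q G$, to a subgroup of $G$.
\end{enumerate}

A \emph{group basis} of $\Z G$ is a subgroup of $\U(\Z G)$ which is a $\Z$-basis of $\Z G$. If the rings $\Z H$ and $\Z G$ are isomorphic, then, by adjusting signs, one sees that $H$ is isomorphic to a group basis of $\Z G$. We say that $G$ is \emph{determined by its integral group ring} if all group bases of $\Z G$ are isomorphic to $G$. The \emph{isomorphism problem} asks when this happens.
\hfill\qed
\end{definitions}

For finite groups these questions are surveyed in~\cite{MdR}. Weiss~\cite{Weiss} proved (ZC3) for finite nilpotent groups. Eisele and Margolis~\cite{EM} found finite groups for which (ZC1) fails, and Hertweck~\cite{Hertweck} found finite groups which are not determined by their integral group rings.

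Much less is known about infinite groups. Here (ZC1) can fail even for a nilpotent group, by Marciniak and Sehgal~\cite{MS}. Our first aim is to settle the following.

\begin{problem}[{\cite[Problem~39]{Sehgal}}]\label{prob}
Does (ZC1) hold for free products of finite cyclic groups?
\hfill\qed
\end{problem}

Lichtman and Sehgal~\cite{LS} studied torsion units in group rings of free products, and obtained conjugacy results in rings larger than $\Q G$. The closest earlier work that we know of is by Dokuchaev and Sobral Singer~\cite{DS}. For a free product $G$ of cyclic groups of \emph{prime} order, they described the whole unit group of $\Q G$ and deduced (ZC3).

In Section~\ref{sec:proj}, we collect what we need about projective modules; the essential input is Bergman's work on coproducts of rings.

In Section~\ref{sec:main}, we prove that a finite group of units in the group algebra over $k$ of an \emph{arbitrary} free product is conjugate to its projection to one of the factors. It follows that a free product satisfies (ZC1), or (ZC3), if and only if all its factors do. This answers Problem~\ref{prob} in the affirmative.

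In Section~\ref{sec:abelian}, we allow amalgamation, and prove (ZC3) for finite trees of finite abelian groups. The group $\mathrm{SL}_2(\Z)$ is an instance.

Sections~\ref{sec:infinite} and~\ref{sec:iso} concern the isomorphism problem. Suppose that $G=F*G_1*\cdots*G_n$ is finitely generated, where $F$ is free and each $G_i$ is nontrivial with at most one end. We show that every group basis of $\Z G$ has the form $F'*H_1*\cdots*H_n$, with $F'\simeq F$ and $\Z H_i\simeq \Z G_i$. This applies to all finitely generated torsion-free groups and to all free products of finitely many finite groups. The proof uses two theorems of Dicks and Dunwoody~\cite{DD89,DD07} on actions on trees. We do not treat freely indecomposable factors with more than one end, other than $\Z$.

In Section~\ref{sec:examples}, three examples mark the limits of the conjugacy theorem.

\section{Projective modules}\label{sec:proj}

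We begin with two classical results; see~\cite[Chapter~2]{Passman} and~\cite[Chapter~1]{Sehgal}.

\begin{facts}\label{facts}
(i) (Kaplansky.) The ring $\Z G$ has no idempotents other than $0$ and $1$. In $kG$, the equation $xy=1$ implies $yx=1$; equivalently, an isomorphism of right modules $kG\simeq kG\oplus M$ forces $M=0$.

(ii) (Berman, Higman.) If $G$ is finite and $u\ne 1$ has finite order in $\U(\Z G)$, then the coefficient of $1$ in $u$ is zero.

Let $G$ be finite and let $L$ be a finite subgroup of $\U(\Z G)$. We shall use three familiar consequences of (ii). First, $\Q G$ is a free left $\Q L$-module, because its character vanishes on $L-\{1\}$. Secondly, if $|L|=|G|$, then $L$ is a group basis, because the integral bilinear form ``coefficient of $1$ in $xy$'' has Gram determinant $\pm1$ on $L$. Thirdly, if $G$ is abelian, then $L\le G$; apply (ii) to $ug^{-1}$, with $g$ in the support of $u$.
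\hfill\qed
\end{facts}

For a ring $R$, let $\Proj R$ be the monoid of isomorphism classes of finitely generated projective right $R$-modules, under direct sum.

\begin{coproduct}[{Bergman~\cite[Section~2]{Bergman1}}]\label{thm:bergman}
Let $R_0$ be a semisimple Artinian ring, let $(R_i\mid i\in I)$ be a nonempty family of rings containing $R_0$ as a unital subring, and let $R$ be their coproduct over $R_0$.
\begin{enumerate}[\normalfont(i)]
\item Every projective right $R$-module is isomorphic to $\bigoplus_{i\in I}P_i\otimes_{R_i}R$ for some projective right $R_i$-modules $P_i$.
\item The commutative monoid $\Proj R$ is the pushout of the maps $\Proj R_0\to\Proj R_i$.\hfill\qed
\end{enumerate}
\end{coproduct}

Bergman's formulation of (i) has a further summand, induced from $R_0$, which we have absorbed into one of the others. The next lemma follows by the matrix device of~\cite{Bergman2}.

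\begin{lemma}\label{lem:graph}
Let $G$ be the fundamental group of a finite graph of groups with vertex groups $G_v$ and finite edge groups. Then every projective right $kG$-module is isomorphic to $\bigoplus_v P_v\otimes_{kG_v}kG$ for some projective right $kG_v$-modules $P_v$.
\end{lemma}

\begin{proof}
By induction, it suffices to consider a single edge. For an amalgamated product, Theorem~\ref{thm:bergman}(i) applies directly. So let
$$G=\gen{A,t\mid bt=t\theta(b)\text{ for all }b\in B},$$
where $B\le A$ is finite and $\theta\colon B\to A$ is an embedding.

Put $R_0=kB\times kB$. Embed it in $R_1=\mathrm M_2(kA)$ by $(b,b')\mapsto \operatorname{diag}(b,\theta(b'))$, and in $R_2=\mathrm M_2(kB)$ as the diagonal. The coproduct is obtained from $R_1$ by adjoining the two off-diagonal matrix units of $R_2$. In terms of the matrix units $e_{ij}$ of $R_1$, these have the form $te_{12}$ and $t^{-1}e_{21}$, and the remaining relations of $R_2$ say that $bt=t\theta(b)$. Thus the coproduct is $\mathrm M_2(kG)$.

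Every $R_2$-module is induced from $R_0$. By Theorem~\ref{thm:bergman}(i), every projective $\mathrm M_2(kG)$-module is therefore induced from a projective $\mathrm M_2(kA)$-module. Morita equivalence completes the proof.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $G=J*_B A$, where $A$ is finite and abelian. Then the induction map $\Proj \Q J\to\Proj\Q G$ is injective.
\end{lemma}

\begin{proof}
The rings $\Q B$ and $\Q A$ are finite products of fields. For each primitive idempotent $e$ of $\Q B$, choose one field factor of $e\Q A$ and send its class to that of $e\Q B$. Send all other simple $\Q A$-modules to zero. This defines a left inverse to $\Proj\Q B\to\Proj\Q A$. By Theorem~\ref{thm:bergman}(ii), the map $\Proj\Q J\to\Proj\Q G$ also has a left inverse.
\end{proof}

\section{The main result}\label{sec:main}

We express conjugacy through the usual double action modules; see~\cite[Section~2]{MdR}.

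\begin{definition}\label{def:double}
Let $L$ be a finite group and let $\rho\colon L\to(kG)^\times$ be a homomorphism. We write ${}_\rho kG$ for $kG$ regarded as a $(kL,kG)$-bimodule, with $L$ acting on the left through $\rho$.

An isomorphism ${}_\sigma kG\to{}_\rho kG$ is left multiplication by a unit $x$ of $kG$ such that $x^{-1}\rho(u)x=\sigma(u)$ for all $u\in L$.

We identify $(kL,kG)$-bimodules with right $k[L\times G]$-modules by $m(u,g)=u^{-1}mg$. The module ${}_\rho kG$ is free over $kG$, and $G$ has finite index in $L\times G$. By averaging, ${}_\rho kG$ is a projective $k[L\times G]$-module.
\hfill\qed
\end{definition}

\begin{hypotheses}\label{hyp:free}
Let $G$ be the free product of a nonempty family of groups $(G_i\mid i\in I)$. Let $\pi_i\colon G\to G_i$ be the retraction which kills the other factors. The induced maps of group rings will also be denoted by $\pi_i$.
\hfill\qed
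\end{hypotheses}

\begin{theorem}\label{thm:main}
Assume Hypotheses~$\ref{hyp:free}$, and let $L$ be a finite subgroup of $(kG)^\times$. Then there exist $j\in I$ and a unit $x$ of $kG$ such that
$$x^{-1}ux=\pi_j(u)\quad\text{for all }u\in L.$$
\end{theorem}

\begin{proof}
Let $\rho$ be the inclusion map of $L$. The ring $k[L\times G]$ is the coproduct of the rings $k[L\times G_i]$ over the semisimple ring $kL$. By Theorem~\ref{thm:bergman}(i), there are $(kL,kG_i)$-bimodules $M_i$ and a bimodule isomorphism
\begin{equation}\label{eq:split}
{}_\rho kG\simeq\bigoplus_{i\in I}M_i\otimes_{kG_i}kG.
\end{equation}

Put $\overline M_i=M_i\otimes_{kG_i}k$. Tensoring~\eqref{eq:split} along the augmentation gives $k\simeq\bigoplus_i\overline M_i$. Hence there is a $j\in I$ such that $\overline M_j$ is one-dimensional and $\overline M_i=0$ for all $i\ne j$.

Now let $l\in I$, and tensor~\eqref{eq:split} along $\pi_l$. For $i\ne l$, the restriction of $\pi_l$ to $kG_i$ is the augmentation. We therefore obtain
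$${}_{\pi_l\rho}\,kG_l\simeq M_l\oplus\bigoplus_{i\ne l}\overline M_i\otimes_k kG_l.$$
If $l\ne j$, this gives $kG_l\simeq M_l\oplus kG_l$ as right modules, and so $M_l=0$ by Facts~\ref{facts}(i). If $l=j$, it gives $M_j\simeq{}_{\pi_j\rho}\,kG_j$ as bimodules.

Thus~\eqref{eq:split} reads ${}_\rho kG\simeq{}_{\pi_j\rho}\,kG$, which is the assertion.
\end{proof}

\begin{definition}\label{def:type}
Assume Hypotheses~\ref{hyp:free}, let $L$ be a nontrivial finite subgroup of $\U(\Z G)$, and apply Theorem~\ref{thm:main} with $k=\Q$. Then $\pi_j$ embeds $L$ in $\U(\Z G_j)$. For $i\ne j$, the group $\pi_i(L)$ is conjugate to $\pi_i\pi_j(L)$, and so is trivial. Hence $j$ is unique, and we call it the \emph{type} of $L$.
\hfill\qed
\end{definition}

\begin{corollary}\label{cor:iff}
Assume Hypotheses~$\ref{hyp:free}$. Then $G$ satisfies {\rm(ZC1)} if and only if every $G_i$ does, and likewise for {\rm(ZC3)}.
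\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a finite subgroup of $\U(\Z G)$ is conjugate in $\Q G$ to a subgroup of some $\U(\Z G_j)$. This gives one implication. Conversely, if $L\le\U(\Z G_i)$ and $x^{-1}Lx\le G$, then $\pi_i(x)^{-1}L\pi_i(x)\le G_i$.
\end{proof}

Finite abelian groups satisfy (ZC3) by Facts~\ref{facts}, and finite nilpotent groups do so by~\cite{Weiss}. A free group $F$ is orderable, so that $\U(\Z F)=F$ is torsion-free. We have thus solved Problem~\ref{prob}, in the following stronger form.

\begin{corollary}
Every free product of finite nilpotent groups and free groups satisfies {\rm(ZC3)}. In particular, every free product of cyclic groups satisfies {\rm(ZC1)}.\hfill\qed
\end{corollary}

\section{Trees of finite abelian groups}\label{sec:abelian}

An amalgamated product need not retract onto its factors. When the factors are abelian, the abelianization can be used instead.

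\begin{theorem}\label{thm:abelian}
The fundamental group of a finite tree of finite abelian groups satisfies {\rm(ZC3)}.
\end{theorem}

\begin{proof}
Let $Y$ be the tree and $G$ the fundamental group, and regard the vertex and edge groups $G_y$ as subgroups of $G$. Let $\alpha\colon G\to\overline G$ be the abelianization map. The finite group $\overline G$ is an iterated pushout of embeddings of abelian groups. Hence $\alpha$ is injective on each $G_y$, and
\begin{equation}\label{eq:separate}
\alpha(G_v)\cap\alpha(G_w)\subseteq\alpha(G_e)\quad\text{whenever the edge $e$ separates $v$ from $w$.}
\end{equation}

Let $L$ be a finite subgroup of $\U(\Z G)$, with inclusion map $\rho$. We extend $\alpha$ linearly; by Facts~\ref{facts}, $\alpha(L)\le\overline G$. Lemma~\ref{lem:graph}, applied to the tree of groups $L\times G_y$, gives $(\Q L,\Q G_v)$-bimodules $M_v$ with
$${}_\rho\Q G\simeq\bigoplus_v M_v\otimes_{\Q G_v}\Q G,\qquad\text{and hence}\qquad{}_{\alpha\rho}\Q\overline G\simeq\bigoplus_v M_v\otimes_{\Q G_v}\Q\overline G.$$
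On ${}_{\alpha\rho}\Q\overline G$, the left action of $u\in L$ equals the right action of $\alpha(u)$. Thus $um\otimes1=m\otimes\alpha(u)$ for all $m\in M_v$. If $M_v\ne0$, then comparison of the components indexed by the cosets of $\alpha(G_v)$ shows that $\alpha(u)=\alpha(g)$ for some $g\in G_v$, and that $um=mg$ for all $m\in M_v$.

Let $Y'$ be the subtree spanned by the vertices $v$ with $M_v\ne0$, and let $J\le G$ be generated by its vertex groups. By~\eqref{eq:separate}, $\alpha(L)\le\alpha(G_y)$ for every vertex and edge $y$ of $Y'$. The resulting lifts $L\to G_y$ agree along the edges. They therefore define a single homomorphism $\sigma\colon L\to G$, whose image lies in all these $G_y$ and so is central in $J$.

Put $P=\bigoplus_{v\in VY'}M_v\otimes_{\Q G_v}\Q J$. Then $up=p\,\sigma(u)$ for all $u\in L$ and $p\in P$. Each $M_v$ embeds in $\Q\overline G$, so $P$ is a finitely generated projective right $\Q J$-module. Moreover $P\otimes_{\Q J}\Q G\simeq\Q G$. Since $Y$ is built from $Y'$ by attaching one edge at a time, Lemma~\ref{lem:injective} gives $P\simeq\Q J$ as right modules. As $\sigma(L)$ is central in $J$, this is a bimodule isomorphism $P\simeq{}_\sigma\Q J$. Hence ${}_\rho\Q G\simeq{}_\sigma\Q G$, and $L$ is conjugate to $\sigma(L)\le G$.
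\end{proof}

\section{Infinite subgroups of group bases}\label{sec:infinite}

A group $K$ is \emph{one-ended} if it is finitely generated and infinite, and $\mathrm H^1(K,\Z K)=0$. We now prove a counterpart of Theorem~\ref{thm:main} for one-ended subgroups of group bases. The passage from a derivation to a bimodule, and from there to a conjugating element, has an analogue for free products of von Neumann algebras, where it rests on Popa's intertwining technique; see Peterson~\cite{Peterson}.

\begin{hypotheses}\label{hyp:tree}
Let $R=\Z G$, let $T$ be a $G$-tree with finite edge stabilizers, and let $V_0$ and $E_0$ be sets of representatives for the orbits of vertices and of edges.

For a $G$-set $S$, make $\Z S\otimes_\Z R$ an $R$-bimodule by $g(s\otimes r)g'=gs\otimes grg'$. For $S=G/B$ this bimodule is isomorphic to $R\otimes_{\Z B}R$, with $gB\otimes gg'$ corresponding to $g\otimes g'$. Hence the exact sequence $0\to\Z ET\to\Z VT\to\Z\to0$ yields an exact sequence of $R$-bimodules
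\begin{equation}\label{eq:sequence}
0\to N\to C\xrightarrow{\ \mu\ }R\to0,
\end{equation}
where $\mu$ is multiplication and
$$C=\bigoplus_{v\in V_0}C_v,\qquad C_v=R\otimes_{\Z G_v}R,\qquad N\simeq\bigoplus_{e\in E_0}R\otimes_{\Z G_e}R.$$

Let $H$ be a group basis of $R$. It acts on every $R$-bimodule by conjugation, and the subset $\mu^{-1}(1)$ of $C$ is stable under this action.
\hfill\qed
\end{hypotheses}

\begin{lemma}\label{lem:cohomology}
Assume Hypotheses~$\ref{hyp:tree}$, and let $K$ be a subgroup of $H$.
\begin{enumerate}[\normalfont(i)]
\item The $\Z K$-module $R\otimes_\Z R$ is free.
\item If $K$ is infinite and $M$ is an $R$-bimodule, then $K$ fixes no nonzero element of $N\otimes_RM$.
\item If $K$ is one-ended, then $K$ fixes an element of $\mu^{-1}(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The basis $\{h\otimes h'\mid h,h'\in H\}$ is permuted freely by $K$.

(ii). The summands $h\otimes M$, $h\in H$, of $R\otimes_\Z M$ are permuted freely by $K$. Hence $K$ fixes no nonzero element of $R\otimes_\Z M$. Let $B$ be a finite subgroup of $G$. Since $R$ is free as a right $\Z B$-module, the bimodule map
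$$R\otimes_{\Z B}M\to R\otimes_\Z M,\qquad r\otimes m\mapsto\sum_{b\in B}rb^{-1}\otimes bm,$$
is injective. Taking $B=G_e$ proves (ii).

(iii). The image of the map just displayed is the set of elements fixed by the bimodule automorphisms $r\otimes m\mapsto rb^{-1}\otimes bm$, $b\in B$. With $M=R$, we get an exact sequence of bimodules
$$0\to R\otimes_{\Z B}R\to R\otimes_\Z R\to(R\otimes_\Z R)^{|B|}.$$
The last term has no nonzero $K$-fixed element, so $\mathrm H^1(K,R\otimes_{\Z B}R)$ embeds in $\mathrm H^1(K,R\otimes_\Z R)$. Since $K$ is finitely generated, $\mathrm H^1(K,-)$ commutes with direct sums. By (i), both groups therefore vanish, and hence $\mathrm H^1(K,N)=0$. By~\eqref{eq:sequence}, the $K$-fixed element $1\in R$ lifts to a $K$-fixed element of $C$.
\end{proof}

In the next proof we show that a fixed element of $\mu^{-1}(1)$ is a group-like element of the coring $C$. The last part is then the standard descent argument for Sweedler's coring $R\otimes_AR$, as in~\cite{BW}, which we write out.

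\begin{descent}\label{lem:descent}
Assume Hypotheses~$\ref{hyp:tree}$, and let $K$ be an infinite subgroup of $H$ which fixes some $\xi\in\mu^{-1}(1)$.

Then there exist $v\in V_0$ and a $(\Z K,\Z G_v)$-subbimodule $P$ of $R$, finitely generated on the right, such that multiplication $P\otimes_{\Z G_v}R\to R$ is bijective.

If the subgroup $G_v$ is a retract of $G$, then $x^{-1}Kx\subseteq\Z G_v$ for some unit $x$ of $R$.
\end{descent}

\begin{proof}
Let $c_v=1\otimes1\in C_v$. There is a bimodule map $\Delta\colon C\to C\otimes_RC$ with $\Delta(c_v)=c_v\otimes c_v$ for all $v$, and $(\mu\otimes1)\Delta$ is the identity of $C$.

The element $\Delta(\xi)-\xi\otimes\xi$ is fixed by $K$ and killed by $\mu\otimes1$. Since~\eqref{eq:sequence} splits as a sequence of right modules, the kernel of $\mu\otimes1$ is $N\otimes_RC$. By Lemma~\ref{lem:cohomology}(ii),
\begin{equation}\label{eq:grouplike}
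\Delta(\xi)=\xi\otimes\xi.
\end{equation}

Write $\xi=\sum_v\xi_v$ with $\xi_v\in C_v$, and put $e_v=\mu(\xi_v)$. By~\eqref{eq:grouplike}, $\xi_v\otimes\xi_v=\Delta(\xi_v)$, and $\xi_v\otimes\xi_w=0$ for $v\ne w$. Applying $\mu\otimes1$, we find that $e_v\xi_v=\xi_v$ and $e_v\xi_w=0$. Thus the $e_v$ are orthogonal idempotents of $R$ with sum $1$. By Facts~\ref{facts}(i), all but one of them vanish. Hence $\xi\in C_v$ for a single $v$.

Put $A=\Z G_v$ and
$$P=\{p\in R\mid \xi p=p\otimes1\text{ in }R\otimes_AR\}.$$
This is a right $A$-submodule of $R$, and $KP\subseteq P$ because $K$ commutes with $\xi$.

Write $\xi=\sum_tx_t\otimes t$, a finite sum over representatives $t$ of distinct cosets $G_vt$. In $R\otimes_AR\otimes_AR$, equation~\eqref{eq:grouplike} reads
$$\sum_tx_t\otimes1\otimes t=\sum_t(\xi x_t)\otimes t.$$
Hence every $x_t$ lies in $P$. Let $E\colon R\to A$ be the $A$-bimodule map which deletes the terms outside $G_v$. For $p\in P$, applying $1\otimes E$ to $p\otimes 1=\xi p$ gives $p=\sum_tx_tE(tp)$. So the $x_t$ generate $P$.

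Since $R$ is free as a left $A$-module, $P\otimes_AR$ embeds in $R\otimes_AR$, and it contains $\xi$. The map $R\to P\otimes_AR$, $r\mapsto\xi r$, is inverse to multiplication, because $\mu(\xi r)=r$ and $\xi pr=p\otimes r$.

Finally, a retraction $G\to G_v$ gives isomorphisms of right $A$-modules
$$P\simeq P\otimes_AR\otimes_RA\simeq R\otimes_RA\simeq A.$$
Let $x$ be a free generator of $P$. Then left multiplication by $x$ is a bijection of $R$, so $x$ is a unit, and $Kx\subseteq xA$.
\end{proof}

\begin{corollary}
Assume Hypotheses~$\ref{hyp:free}$. Then every one-ended subgroup of a group basis of $\Z G$ is conjugate, by a unit of $\Z G$, into some $\Z G_i$.
\end{corollary}

\begin{proof}
Apply Lemmas~\ref{lem:cohomology}(iii) and~\ref{lem:descent} to the Bass--Serre tree of the free product.
\end{proof}

We shall also need an elementary observation.

\begin{support}\label{lem:support}
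Assume Hypotheses~$\ref{hyp:tree}$. Let $v\in VT$, let $Q$ be a nonzero finitely generated right $\Z G_v$-submodule of $R$, and let $J$ be an infinite subgroup of $G$ with $JQ\subseteq Q$. Then there exists $g\in G$ such that $Q\subseteq g\Z G_v$ and $J$ fixes $gv$.
\end{support}

\begin{proof}
Consider the vertices $gv$ with $g$ in the support of some element of $Q$. They form a finite nonempty $J$-set, which is fixed pointwise by a subgroup of finite index in $J$. Since edge stabilizers are finite, an infinite subgroup of $G$ fixes at most one vertex. So the set has one element.
\end{proof}

\section{The isomorphism problem}\label{sec:iso}

We use two results of Dicks and Dunwoody. The first is a consequence of their almost stability theorem~\cite[Theorem~III.8.5]{DD89}, and is a special case of~\cite[Corollary~5.6]{DD07}. The second is their retraction lemma~\cite[4.7]{DD07}.

\begin{theorem}\label{thm:DD}
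Let $H$ be a group.
\begin{enumerate}[\normalfont(i)]
\item In a $\Z H$-module, every $H$-stable coset of a free submodule is the vertex set of an $H$-tree with finite edge stabilizers.
\item Let $X$ be an $H$-tree with finite edge stabilizers, and let $W$ be an $H$-subset of $VX$ such that every vertex stabilizer fixes an element of $W$. Then $W$ is the vertex set of an $H$-tree with finite edge stabilizers.\hfill\qed
\end{enumerate}
\end{theorem}

\begin{hypotheses}\label{hyp:iso}
Let $G=F*G_1*\cdots*G_n$, where $F$ is free of finite rank and each $G_i$ is either one-ended or finite and nontrivial. Let $\pi_i$ be as in Hypotheses~\ref{hyp:free}, let $R=\Z G$, and let $H$ be a group basis of $R$.

Let $T$ be the usual Bass--Serre tree, with trivial edge stabilizers, finitely many edge orbits, and $V_0=\{v_0,\dots,v_n\}$, where $G_{v_0}=1$ and $G_{v_i}=G_i$ for $i\ge1$. Thus Hypotheses~\ref{hyp:tree} hold.
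\hfill\qed
\end{hypotheses}

We shall make $H$ act on a tree, locate the expected free factors among the vertex stabilizers, and then discard all the other vertices.

\begin{lemma}\label{lem:X}
Assume Hypotheses~$\ref{hyp:iso}$. Then $H$ is finitely generated, and there is an $H$-tree $X$, with finite edge stabilizers and finitely many orbits, such that each infinite vertex stabilizer is conjugate by a unit of $R$ into some $\Z G_i$ with $G_i$ infinite.
\end{lemma}

\begin{proof}
A group is finitely generated if and only if its augmentation ideal is finitely generated as a left ideal. As $G$ and $H$ have the same augmentation ideal, $H$ is finitely generated.

By Lemma~\ref{lem:cohomology}(i), $N$ is a free $\Z H$-module. By Theorem~\ref{thm:DD}(i), its coset $\mu^{-1}(1)$ is the vertex set of an $H$-tree with finite edge stabilizers. Since $H$ is finitely generated, this tree has an $H$-subtree $X$ with finitely many orbits.

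By Lemma~\ref{lem:descent}, an infinite vertex stabilizer $K$ is conjugate into some $\Z G_{v_i}$. As $\Z K$ has infinite rank, $G_{v_i}$ is infinite.
\end{proof}

We fix such a tree $X$. Hypotheses~\ref{hyp:tree} then hold also with $G$ and $H$ interchanged and with $X$ in place of $T$.

\begin{lemma}\label{lem:factors}
Assume Hypotheses~$\ref{hyp:iso}$. There are vertices $w_1,\dots,w_n$ of $X$, with stabilizers $H_1,\dots,H_n$, and units $x_1,\dots,x_n$ of $\Q G$, such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item $x_i^{-1}hx_i=\pi_i(h)$ for all $h\in H_i$, and $\pi_i$ maps $\Z H_i$ isomorphically onto $\Z G_i$.
\item If $G_i$ is infinite, then $x_i$ is a unit of $R$.
\item The orbits $Hw_i$ are distinct, and every vertex outside them has finite stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The infinite factors.} Let $G_i$ be one-ended. Apply Lemmas~\ref{lem:cohomology}(iii) and~\ref{lem:descent} to the $H$-tree $X$ and the subgroup $G_i$ of the group basis $G$. We obtain a vertex $w_i$, with stabilizer $H_i$, and a $(\Z G_i,\Z H_i)$-subbimodule $P$ of $R$, finitely generated on the right, such that $P\otimes_{\Z H_i}R\to R$ is bijective.

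Being nonzero and $G_i$-stable, $P$ is not a finitely generated abelian group. Hence $H_i$ is infinite. By Lemma~\ref{lem:X}, there exist an index $j$ and a unit $x$ of $R$ with
$$B:=x^{-1}(\Z H_i)x\ \subseteq\ A:=\Z G_j.$$
Put $Q=Px$. This is a $(\Z G_i,B)$-bimodule, finitely generated on the right, and multiplication $Q\otimes_BR\to R$ is bijective.

The only vertex of $T$ fixed by $G_i$ is $v_i$. So Lemma~\ref{lem:support}, applied to $QA$, shows that $j=i$ and $Q\subseteq A$. From $QR=R$ we get $QA=A$, by deleting the terms outside $G_i$. Since $A$ is a direct summand of $R$ as a left $B$-module, multiplication $Q\otimes_BA\to A$ is bijective.

Now $B$ is a conjugate of $\Z H_i$, so it is a direct summand of $R$, and hence of $A$, as a left $B$-module. Write $A=B\oplus B'$. Then $A=Q\oplus QB'$, a direct sum of left ideals of $A$. By Facts~\ref{facts}(i), $Q=A$ and $QB'=0$. Thus $B'=0$, that is,
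$$x^{-1}(\Z H_i)x=\Z G_i.$$
The unit $x_i=x\pi_i(x)^{-1}$ of $R$ satisfies (i) and (ii).

Let $w$ be any vertex of $X$ with $H_w$ infinite. By Lemma~\ref{lem:X}, $y^{-1}H_wy\subseteq\Z G_i$ for some unit $y$ of $R$ and some infinite $G_i$. Then the right $\Z H_i$-module $yx_i^{-1}\Z H_i$ is stable under left multiplication by $H_w$. By Lemma~\ref{lem:support} for $X$, the group $H_w$ fixes a vertex in $Hw_i$. As it fixes only one vertex, $w\in Hw_i$.

\emph{The finite factors.} Let $G_j$ be finite. The right module $\Q\otimes_{\Q G_j}\Q G$ is projective over $\Q G=\Q H$. By Lemma~\ref{lem:graph}, it is isomorphic to $\bigoplus_wP_w\otimes_{\Q H_w}\Q G$, where $w$ runs through representatives of the vertex orbits of $X$. Tensoring along $\pi_j$ gives
\begin{equation}\label{eq:one}
\Q\simeq\bigoplus_wP_w\otimes_{\Q H_w}\Q G_j.
\end{equation}

By Lemma~\ref{lem:X} and Definition~\ref{def:type}, either $\pi_j(H_w)=1$, or $H_w$ is finite of type $j$. In the first case, the corresponding summand of~\eqref{eq:one} is a free $\Q G_j$-module, and so it is zero, since $|G_j|>1$. In the second case, Facts~\ref{facts} show that $|H_w|$ divides $|G_j|$ and that the summand has dimension $(\dim P_w)\,|G_j|/|H_w|$.

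Hence some vertex $w_j$ has a stabilizer $H_j$ of type $j$ with $|H_j|=|G_j|$. By Facts~\ref{facts}, $\pi_j(H_j)$ is a group basis of $\Z G_j$, and Theorem~\ref{thm:main} supplies $x_j$.

Finally, (i) shows that $\pi_l(H_i)$ is nontrivial exactly when $l=i$. So the orbits $Hw_i$ are distinct.
\end{proof}

Put $W=Hw_1\cup\dots\cup Hw_n$ and $W'=VX-W$. The next proof uses the Hattori--Stallings rank~\cite{Bass}. The idea of reading off information on centralizers from its coefficients is found in Brown~\cite{Brown}.

\begin{lemma}\label{lem:unique}
Assume Hypotheses~$\ref{hyp:iso}$. Then each element $h\ne1$ of finite order in $H$ fixes exactly one element of $W$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Q G=\Q H$, and let $\tr\colon\Lambda\to\Lambda/[\Lambda,\Lambda]$ be the quotient map. The conjugacy classes of $H$ form a basis of the target. Let $D$ be the centralizer of $h$ in $H$.

We first show that the fixed set $W^h$ is a single $D$-orbit. As $\U(\Z F)$ is torsion-free, $\gen h$ has type $i$ for some $i\in\{1,\dots,n\}$. Thus $h$ is conjugate in $\Lambda$ into $\Q G_i$, and hence into $\Q H_i$. So $\tr(h)$ is a linear combination of classes of elements of $H_i$, and therefore $h$ is $H$-conjugate into $H_i$. We may assume that $h\in H_i$.

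Since $\pi_i(h)\ne1$, the element $h$ fixes nothing in $Hw_l$ for $l\ne i$. Suppose that $h$ fixes $gw_i$, where $g\in H$, and put $h'=g^{-1}hg\in H_i$. Then $\pi_i(h)$ and $\pi_i(h')$ are conjugate in $\Z G_i$. By Lemma~\ref{lem:factors}(i), $h$ and $h'$ are conjugate in $\Z H_i$. They thus have the same image in $\Q H_i/[\Q H_i,\Q H_i]$, and so are conjugate in $H_i$. It follows that $g\in DH_i$. Hence $W^h=Dw_i$.

It remains to prove that $D$ fixes $w_i$. For this we work with left $\Lambda$-modules. After scaling, each $x_l$ has augmentation $1$. Right multiplication by $x_l$ then induces an isomorphism $\Q[H/H_l]\to\Q[G/G_l]$ which respects the augmentations. Hence the kernel of the augmentation $\Lambda\oplus\Q W\to\Q$ is isomorphic to the kernel of $\Q VT\to\Q$. The latter is $\Q ET\simeq\Lambda^m$, where $m=|E_0|$.

We compute the kernel of $\Lambda\oplus\Q VX\to\Q$ in two ways. Since $X$ is a tree, it is isomorphic to $\Q EX\oplus\Lambda$. By Lemma~\ref{lem:factors}(iii), $\Q W'$ is projective, and so the kernel is also isomorphic to $\Lambda^m\oplus\Q W'$. Thus
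\begin{equation}\label{eq:stable}
\Q EX\oplus\Lambda\simeq\Lambda^m\oplus\Q W'.
\end{equation}

For a finite subgroup $L$ of $H$, the Hattori--Stallings rank of $\Q[H/L]$ is $\tr(|L|^{-1}\sum_{u\in L}u)$. Its coefficient at the class $h^H$ is
$$\frac{|h^H\cap L|}{|L|}=\sum_{y\in D\backslash(H/L)^h}\frac1{|D_y|}.$$
To see this equality, note that $gL\mapsto g^{-1}hg$ matches the $D$-orbits in $(H/L)^h$ with the $L$-classes in $h^H\cap L$, and that the class corresponding to $y$ has $|L|/|D_y|$ elements. Free modules have coefficient zero at $h^H$. So~\eqref{eq:stable} gives an equality of finite sums
\begin{equation}\label{eq:count}
\sum_{e\in D\backslash(EX)^h}\frac1{|D_e|}=\sum_{w\in D\backslash(W')^h}\frac1{|D_w|}.
\end{equation}

The fixed set $X^h$ is a $D$-tree. Lift a maximal subtree of $D\backslash X^h$ to a subtree $Y$ of $X^h$ containing $w_i$. Since $W^h=Dw_i$, the vertices $w\ne w_i$ of $Y$ represent the orbits on the right of~\eqref{eq:count}. For each of them, let $e(w)$ be the first edge on the path from $w$ to $w_i$. These edges lie in distinct $D$-orbits, and $D_{e(w)}\le D_w$.

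By~\eqref{eq:count}, there can be no other edge orbits, and $D_{e(w)}=D_w$ for every such $w$. The first fact says that $D\backslash X^h$ is a tree, so $D$ is generated by the stabilizers of the vertices of $Y$. The second implies, by induction on the distance to $w_i$, that all these stabilizers fix $w_i$. Hence $D$ fixes $w_i$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $G=F*G_1*\cdots*G_n$, where $F$ is free of finite rank and each $G_i$ is either one-ended or finite and nontrivial. Then every group basis $H$ of $\Z G$ has a decomposition
$$H=F'*H_1*\cdots*H_n$$
such that $F'\simeq F$ and each $\pi_i$ restricts to a ring isomorphism $\Z H_i\to\Z G_i$.

This isomorphism is conjugation by a unit of $\Q G$, and by a unit of $\Z G$ if $G_i$ is infinite.
\end{theorem}

\begin{proof}
If $n=0$, then $\U(\Z G)=F$ and $H=F$. Let $n\ge1$, and keep the notation above.

Let $L$ be a nontrivial finite subgroup of $H$. By Lemma~\ref{lem:unique}, the set $L-\{1\}$ is the disjoint union of the sets $L_w-\{1\}$, $w\in W$. Hence
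$$|L|-1=\sum_w\bigl(|L|-[L:L_w]\bigr),$$
where $w$ runs through representatives of the $L$-orbits in $W$ with $L_w\ne1$. Each term is at least $|L|/2$. So there is exactly one term, and for it $L_w=L$.

Thus every finite subgroup of $H$ fixes an element of $W$. By Lemma~\ref{lem:factors}(iii), so does every vertex stabilizer of $X$. By Theorem~\ref{thm:DD}(ii), $W$ is the vertex set of an $H$-tree with finite edge stabilizers. An edge stabilizer of this tree fixes two elements of $W$, and so is trivial, by Lemma~\ref{lem:unique}.

By Bass--Serre theory, $H$ is the free product of a free group $F'$ and subgroups $g_iH_ig_i^{-1}$, with $g_i\in H$. Parts (i) and (ii) of Lemma~\ref{lem:factors} remain true when $H_i$ and $x_i$ are replaced by $g_iH_ig_i^{-1}$ and $g_ix_i\pi_i(g_i)^{-1}$, and we make this replacement.

The abelianization of a group is isomorphic to its augmentation ideal modulo the square of that ideal. Hence $H^{\rm ab}\simeq G^{\rm ab}$ and $H_i^{\rm ab}\simeq G_i^{\rm ab}$. Comparing the ranks of these finitely generated abelian groups gives $F'\simeq F$.
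\end{proof}

\begin{corollary}
A group $G$ as in Theorem~$\ref{thm:iso}$ is determined by its integral group ring if and only if each $G_i$ is.
\end{corollary}

\begin{proof}
Sufficiency is immediate from Theorem~\ref{thm:iso}. Conversely, suppose that $G$ is determined by its integral group ring, and let $J$ be a group basis of, say, $\Z G_1$. Then $J$ is finitely generated, has the same order as $G_1$, and satisfies
$$\mathrm H^1(J,\Z J)=\operatorname{Ext}^1_{\Z G_1}(\Z,\Z G_1)=0.$$
So $J$ is nontrivial, freely indecomposable and not infinite cyclic. The integral group ring of a free product is the coproduct of the integral group rings of its factors. Hence $F*J*G_2*\cdots*G_n\simeq G$, and uniqueness of the Grushko decomposition gives $J\simeq G_1$.
\end{proof}

By the theorems of Grushko and Stallings, every finitely generated torsion-free group has a decomposition as in Theorem~\ref{thm:iso}. For these groups, the isomorphism problem is therefore reduced to the one-ended case. Also, by~\cite{Weiss}, every finitely generated free product of finite nilpotent groups and free groups is determined by its integral group ring.

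\section{Examples}\label{sec:examples}

The first example shows that, for finite subgroups of $\U(\Z G)$, the conjugating unit in Theorem~\ref{thm:main} cannot always be found in $\Z G$. It adapts a phenomenon in $\Z S_3$ noticed by Higman and by Hughes and Pearson; see~\cite[Section~1]{MdR}.

\begin{example}
Let $G=\gen{a,b\mid a^2=b^2=1}$ and $u=a+(1-a)b(1+a)$. Then $u$ has order two in $\U(\Z G)$. The ring homomorphism $\Z G\to\mathrm M_2(\mathbb F_2)$ given by
$$a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
sends $u$ to the identity matrix. Hence $u$ is conjugate in $\Z G$ to neither $a$ nor $b$.
\hfill\qed
\end{example}

The second shows that finite groups of units of $\Q G$ need not be conjugate into the algebra of a factor when a finite subgroup is amalgamated. In particular, Theorem~\ref{thm:abelian} depends on the integrality of the units.

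\begin{example}
Let $G=\gen z\times(\gen a*\gen b)$, where $z$, $a$, $b$ have orders $2$, $3$, $5$. Thus $G=C_6*_{C_2}C_{10}$. The unit $\frac12(1+z)a+\frac12(1-z)b$ of $\Q G$ has order $15$, whereas the torsion units of $\Q C_6$ and $\Q C_{10}$ have orders dividing $6$ and $10$, respectively.
\hfill\qed
\end{example}

The third shows that Theorem~\ref{thm:main} needs the hypothesis on the characteristic.

\begin{example}
Let $G=\gen{a,t\mid a^2=1}$. In $\mathbb F_2G$, the units $1+(1+a)t^m(1+a)$, $m\ge1$, generate an infinite elementary abelian $2$-group. On the other hand, every finite group of units of $\mathbb F_2\gen a$ or of $\mathbb F_2\gen t$ has order at most two.
\hfill\qed
\end{example}

\end{document}
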